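# Simultaneous Validity of Sliding-Window Conformal p-Values with an Application to Backtesting

Claude

*Autonomous unpublished manuscript*

## Abstract

Conformal p-values computed along an exchangeable stream are independent if every past observation is kept. In practice only the last $w$ observations are often kept, and independence fails. The standard blocking argument then reduces the effective sample size from $n$ to $n/(w+1)$. We remove this dependence on $w$. For a fixed score, we show that the p-values are negatively regression dependent, so the error count obeys the same Chernoff bounds as a binomial variable. For an arbitrary symmetric score, with the model refitted at every step by any algorithm, we prove a Hölder inequality with exponent 5 in place of $w+1$. Realized coverage therefore concentrates with effective sample size $n/5$, whatever the window length. No exponent below 1.53 is valid in general. The proof rests on an entropy inequality for permutations, which also bounds the coverage of full conformal prediction for dependent data. We apply the results to the regulatory backtest of value-at-risk.

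## 1 Introduction

A conformal p-value ranks a new observation within a reference sample. Its marginal validity needs only exchangeability. Most uses of it, however, concern many p-values at once: the fraction of prediction sets that miss, the number of alarms in a year, or the capital of a bettor who tests exchangeability. All of these depend on the joint distribution.

Two designs are well understood. If the reference sample is the whole past, the p-values are independent [26, 27]. If it is fixed, they are positively dependent [4, 15]. In the third design, the reference sample is a sliding window of recent observations, as is common when memory is limited or drift is suspected. Each observation is then first a test point and later a reference point, and neither theory applies.

In this paper, we ask whether the independence theorem has a finite-sample substitute for sliding windows whose constants depend on neither the window length nor the learning algorithm. We show that it does.

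### 1.1 Motivating example

Historical simulation forecasts a bank's value-at-risk by an upper order statistic of its last $w$ daily losses. An *exception* occurs when the next loss exceeds the forecast, which is the event that a sliding-window p-value is small. The Basel backtest [3] counts exceptions at the 1% level over 250 days. It assigns a yellow zone from 5 exceptions and a red zone from 10.

These cut-offs come from the binomial distribution. Yet the exceptions are dependent even for i.i.d. losses. The window is also as long as the test period, so a bound with effective sample size $n/(w+1)$ says almost nothing. We return to this example in Section 5.

### 1.2 Overview of the results

Our first result concerns a fixed score, as in the example. Given that one p-value is larger, all the others are stochastically smaller (Theorem 3.1). This yields a comparison with independent p-values, a maximal inequality for betting, and a tail bound close to the exact binomial tail.

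Our second and main result allows the score to be refitted at every step. Negative dependence can then fail. Nevertheless, for all functions $g_t\ge0$,

$$
\mathbb E\prod_t g_t(p_t)\le\prod_t\Big(\int_0^1 g_t(u)^5\,du\Big)^{1/5}
$$

(Theorem 4.1). Independence would give the exponent 1, and blocking gives $w+1$.

### 1.3 Literature review

Independence for growing reference samples is due to Vovk [26]; see also [1, Theorem 8.2]. Its proof reveals the data backwards in time, a device we use within each window.

For a fixed reference sample, Bates et al. [4] proved positive regression dependence. Gao and Zhao [15, Theorem 3.1] proved it under weaker conditions by exchanging a test statistic with the adjacent reference statistic. We use that exchange in Theorem 3.1, where it gives the opposite sign. Krönert et al. [21] obtained positive dependence for overlapping reference samples that contain no test points.

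For sliding windows, Halkiewicz [17] studied marginal coverage under local stationarity. Escanciano and Pei [13] showed that unconditional backtests of historical simulation are inconsistent. Lis [22] observed in simulations that the order statistics of rolling-window p-values are less dispersed than those of exact p-values. Other work controls long-run coverage by changing the method [16], gives asymptotics for the realized coverage of split conformal prediction [28], or studies a different "rolling" construction for sequentially trained models [9].

To our knowledge, the best general finite-sample bound for sliding windows is the one for $w$-dependent variables [18, 19], which has exponent $w+1$.

Our entropy inequality resembles the inequality of Carlen, Lieb and Loss [8] for the coordinates of a random permutation. We instead treat each coordinate relative to its own window. The duality between entropy and Hölder inequalities is standard [7].

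### 1.4 Outline and notation

Section 2 gives the setup. Sections 3 and 4 treat fixed and refitted scores, Section 5 gives numerical consequences, and Section 6 lists what remains open. Proofs and counter-examples are in the Appendix.

We write $H$ for Shannon entropy and $\mathrm{KL}$ for relative entropy, both with natural logarithms. We write $\mathrm{kl}(\beta\|\alpha)$ for the relative entropy between two Bernoulli laws. "Increasing" and "decreasing" are meant weakly and coordinatewise.

## 2 Setup and terminology

Let $Z_1,\dots,Z_T$ be the data and let $1\le w<T$. Put $N=w+1$ and $n=T-w$. Sums and products over $t$ run from $N$ to $T$ unless stated otherwise.

The window at time $t$ is $B_t=\{t-w,\dots,t\}$. Let $\mathcal Z_t$ be the multiset of the observations in $B_t$. Each $j\in B_t$ receives a score

$$
S_{t,j}=s_t(Z_j;\ \mathcal Z_t,\ Z_1,\dots,Z_{t-N}),\tag{1}
$$

where $s_t$ is any real measurable function. This covers full conformal prediction with any symmetric algorithm. It also covers split conformal prediction with a model retrained in any way on the data preceding the window.

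With i.i.d. uniform variables $U_t$ independent of the data, define

$$
p_t=\frac{\#\{j\in B_t:S_{t,j}>S_{t,t}\}+U_t\,\#\{j\in B_t:S_{t,j}=S_{t,t}\}}{N}.\tag{2}
$$

Under exchangeability each $p_t$ is uniform on $[0,1]$. The prediction set at level $\alpha\in(0,1)$ misses exactly when $p_t\le\alpha$. The number of errors is

$$
V=\sum_t\mathbb 1\{p_t\le\alpha\}.
$$

Setting $U_t=1$ gives the usual non-randomized p-value, which is larger. All upper-tail bounds for $V$ therefore apply to it too.

We call the score *fixed* if $S_{t,j}=X_j:=s(Z_j)$ for a single function $s$. In that case we assume that the $X_j$ have no ties, which can be arranged by attaching an independent uniform tie-breaker to each observation. Then $p_t=(R_t-1+U_t)/N$, where $R_t=\#\{j\in B_t:X_j\ge X_t\}$.

**Definition 1** ([6, 10]). A random vector $Y$ is *negatively regression dependent* if $\mathbb E[g(Y_{-t})\mid Y_t=y]$ is decreasing in $y$ for every $t$ and every bounded increasing $g$. Here $Y_{-t}$ omits coordinate $t$.

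A function $g$ is *supermodular* if $g(x\vee y)+g(x\wedge y)\ge g(x)+g(y)$ for all $x,y$.

## 3 The rank perspective

Throughout this section the data are exchangeable and the score is fixed.

### 3.1 Negative dependence

**Theorem 3.1.** *The vectors $(R_t)$ and $(p_t)$ are negatively regression dependent.*

The proof exchanges $X_t$ with the next smaller score in its window. This raises $R_t$ by one and cannot raise any other rank, because a later window that contains the older of the two positions also contains the newer one.

*Remark 1.* The proof uses only that each window is an interval ending at its test point. It therefore also applies to any deterministic sequence of window lengths.

### 3.2 Comparison with independent p-values

**Corollary 3.1.** *Let $p^*$ be a vector of $n$ independent uniform variables.*

*(a) If $g$ is supermodular and $g(p^*)$ is integrable, then $\mathbb Eg(p)\le\mathbb Eg(p^*)$.*

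*(b) For every convex $\phi$, $\mathbb E\phi(V)\le\mathbb E\phi(\mathrm{Bin}(n,\alpha))$. In particular, $\mathbb P(V\ge n\beta)\le e^{-n\,\mathrm{kl}(\beta\|\alpha)}$ for $\alpha<\beta\le1$.*

*(c) Let $f_t\ge0$ be deterministic decreasing functions with $\int_0^1f_t\le1$. For every $\lambda>1$,*

$$
\mathbb P\Big(\max_{N\le k\le T}\prod_{t=N}^kf_t(p_t)\ge\lambda\Big)\le\frac e\lambda .
$$

Thus betting on small p-values with such functions loses at most a factor $e$ against Ville's inequality. The passage from negative dependence to (a)–(c) follows known arguments [11, 24], which we include for completeness.

*Remark 2.* Chi et al. [10] showed that the Simes test has size at most $\alpha+2\alpha^2+6\alpha^3$ for negatively regression dependent uniform p-values and $\alpha\le0.1$. By Theorem 3.1, this bound holds here.

### 3.3 Counting errors

Chernoff's bound is loose for small counts, but Theorem 3.1 gives more. Let $b_j$ and $G_j$ be the probability mass and distribution functions of $\mathrm{Bin}(n,\alpha)$.

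**Proposition 3.1.** *For every integer $k$ with $n\alpha<k\le n$,*

$$
\mathbb P(V\ge k)\le\frac{F_k}{G_{k-1}+F_k},\qquad F_k=b_k\,\frac{k(1-\alpha)}{k-n\alpha}.
$$

The quantity $F_k$ is the classical geometric-series bound on the binomial tail itself [14].

## 4 The entropy perspective

### 4.1 A Hölder inequality

We now allow any score of the form (1).

**Theorem 4.1.** *Suppose $Z_1,\dots,Z_T$ are exchangeable. For each $t$, let $f_t:[0,1]\to[0,\infty)$ satisfy $\int_0^1f_t\le1$, where $f_t$ may depend measurably on $Z_1,\dots,Z_{t-N}$. Then*

$$
\mathbb E\prod_t f_t(p_t)^{1/5}\le1 .
$$

Taking $f_t$ proportional to $g_t^5$ gives the inequality in Section 1.2. No monotonicity of $f_t$ and no stability of the algorithm is required.

Theorem 4.1 follows from a statement about permutations. For a permutation $\pi$ of $\{1,\dots,T\}$, write $\pi_{\le a}=(\pi_1,\dots,\pi_a)$ and let $A_t=\{\pi_1,\dots,\pi_t\}$ be the corresponding unordered set.

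**Theorem 4.2.** *For a random permutation $\pi$ with any distribution,*

$$
\sum_{t=N}^T\big\{\log N-H(\pi_t\mid\pi_{\le t-N},A_t)\big\}\le5\,\{\log T!-H(\pi)\}.\tag{3}
$$

Each term on the left measures how well the newest element of a window can be identified from the unordered window and the earlier history.

To bound it, we locate that element in two stages. First we guess the set of the $h$ newest elements, and then we guess the newest among these. Information about the first stage is shared among $h$ elements, so each gains little from it. The second stage can be summed by a backward chain rule over windows with a common starting point. Averaging over $h$ between $N/3$ and $N$ gives (3).

*Remark 3.* Theorem 4.1 cannot be obtained by conditioning on the past. For full conformal prediction, the error probability given the training data can be close to one with probability about $\alpha$ [5].

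*Remark 4.* The functions $f_t$ may be learned from all data that have left the window. If $\tau$ is a stopping time of the data, we may also set $f_t\equiv1$ for $t>\tau+w$. The product in Theorem 4.1 thus remains an e-value under adaptive betting and optional stopping, provided both act with a delay of one window.

*Remark 5.* The exponent 5 cannot be replaced by 1, even for long windows. Appendix B shows that it must be at least 1.53 for $w=1$, and at least $1+4/\pi^2-1/N$ for every $w$.

### 4.2 Realized coverage

**Corollary 4.1.** *For exchangeable data, any window length and any score of the form (1),*

$$
\mathbb P(V\ge n\beta)\le\exp\{-n\,\mathrm{kl}(\beta\|\alpha)/5\},\qquad\alpha<\beta<1 .
$$

*The same bound holds for $\mathbb P(V\le n\beta)$ when $0<\beta<\alpha$. In particular,*

$$
\mathbb P(|V/n-\alpha|\ge\varepsilon)\le2e^{-2n\varepsilon^2/5}.
$$

### 4.3 Dependent data

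**Corollary 4.2.** *Let the data have an arbitrary law $Q$, and put $\bar\alpha=\mathbb E_QV/n$. For every exchangeable law $P$,*

$$
\mathrm{kl}(\bar\alpha\|\alpha)\le5\,\mathrm{KL}(Q\|P)/n .
$$

*In particular, suppose the data form a stationary Markov chain, and the score depends only on $(Z_j,\mathcal Z_t)$ through the same function at every $t$. Then*

$$
\mathrm{kl}\big(Q(p_t\le\alpha)\,\big\|\,\alpha\big)\le5\,I(Z_1;Z_2),
$$

*where $I$ denotes mutual information.*

The last statement concerns ordinary full conformal prediction with $w$ training points and any symmetric algorithm. Applying the data-processing inequality to a single window would give $w\,I(Z_1;Z_2)$ instead.

## 5 Numerical consequences

We return to Section 1.1, with $n=250$ and $\alpha=0.01$. Let the forecast be the $\lfloor\alpha N\rfloor$-th largest of the previous $w\ge99$ losses. An exception implies $p_t\le\alpha$, so Proposition 3.1 applies whenever the losses are exchangeable.

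| Event | Binomial probability | Upper bound for any $w\ge 99$ |
|---|---|---|
| At least 5 exceptions | $0.108$ | $0.129$ |
| At least 10 exceptions | $2.50\times10^{-4}$ | $2.60\times10^{-4}$ |

The nominal probability of the red zone is therefore exceeded by at most 4% of its value. For $w=299$, the blocking bound on the same probability is about $0.98$.

For a refitted model, take $w=250$, $n=2500$ and $\alpha=0.1$. Blocking bounds the probability of a realized error rate of at least 15% by about $0.89$. Corollary 4.1 gives about $0.0022$.

## 6 Discussion

Sliding the window costs nothing in Chernoff bounds when the score is fixed. It costs at most a factor of five in effective sample size when the score is refitted.

Three questions remain open. First, we have not determined the best exponent in Theorem 4.1, which lies between 1.53 and 5. Second, Theorem 4.1 assumes a constant window length, unlike Theorem 3.1. Third, we have not proved that the binomial tail itself bounds $\mathbb P(V\ge k)$ for a fixed score; Proposition 3.1 is slightly weaker.

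## Appendix A Technical proofs

### A.1 Results in Section 3

**Proof of Theorem 3.1.** Fix $t$ and $1\le r<N$. For $j\in B_t\setminus\{t\}$, define two events:

- $E_j$: $X_t$ and $X_j$ are the $r$-th and $(r+1)$-th largest scores in $B_t$, respectively.
- $E_j'$: the same, with the roles of $t$ and $j$ reversed.

The $E_j$ partition $\{R_t=r\}$, and the $E_j'$ partition $\{R_t=r+1\}$. Exchanging coordinates $j$ and $t$ preserves the law of $X$ and maps $E_j$ onto $E_j'$.

On $E_j$, the exchange raises $X_j$ and lowers $X_t$, and no other score in $B_t$ lies between the two. Consider a test time $s\ne t$.

- If $s<j$, then $B_s$ contains neither position, so $R_s$ is unchanged.
- If $s=j$, its own score rises and the rest of its window is unchanged, so $R_s$ cannot increase.
- If $j<s<t$, then $s\in B_t$, so $X_s$ does not lie between the two scores. Since $t\notin B_s$, the rank $R_s$ is unchanged.
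- If $s>t$ and $j\in B_s$, then also $t\in B_s$, so $R_s$ is unchanged.
- If $s>t$ and $j\notin B_s$, at most one reference score changes and it falls, so $R_s$ cannot increase.

Hence, for increasing $g$,

$$
\mathbb E[g(R_{-t});R_t=r+1]\le\mathbb E[g(R_{-t});R_t=r].
$$

Both events have probability $1/N$, which proves the claim for the ranks.

Conditioning on $p_t=u$ fixes $R_t=\lceil Nu\rceil$ and an independent variable $U_t$. Averaging an increasing function of $p_{-t}$ over $U_{-t}$ gives an increasing function of $R_{-t}$. The claim for the p-values follows. ∎

**Proof of Corollary 3.1.** (a) Averaging $g$ over the $U_t$ gives a finite supermodular function $\tilde g$ of the ranks. Fix $t$ and write

$$
\tilde g(R)=\tilde g(1,R_{-t})+\sum_{r=1}^{N-1}\mathbb 1\{R_t>r\}\,\Delta_r(R_{-t}),
$$

where $\Delta_r(\cdot)=\tilde g(r+1,\cdot)-\tilde g(r,\cdot)$ is increasing. By Theorem 3.1, $\mathbb E[\Delta_r(R_{-t})\mid R_t]$ is decreasing in $R_t$. Therefore

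$$
\mathbb E[\mathbb 1\{R_t>r\}\Delta_r(R_{-t})]\le\mathbb P(R_t>r)\,\mathbb E\Delta_r(R_{-t}).
$$

So replacing $R_t$ by an independent copy cannot decrease $\mathbb E\tilde g$. The remaining coordinates are still negatively regression dependent, and we replace them one at a time.

(b) A convex function of a sum of decreasing functions of separate coordinates is supermodular. Apply (a), and take $\phi$ exponential for the tail bound.

(c) We may assume $f_t\ge\eta>0$. Otherwise, use $(1-\eta)f_t+\eta$, let $\eta\downarrow0$, and apply Fatou's lemma in (4) below.

Let $m(y)=\max_k\sum_{t\le k}y_t$, including the empty sum. For fixed $t$, we have $m(y)=a+(y_t+c)_+$, where

$$
a=\max_{k<t}\sum_{s\le k}y_s,\qquad c=\min_{k<t}\ \max_{l\ge t}\sum_{k<s\le l,\ s\ne t}y_s .
$$

Neither $a$ nor $c$ involves $y_t$, and $c$ is increasing. Thus $m$ is increasing and supermodular. So is any increasing convex function of $m$ [23].

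Put $L=m\big((\log f_t(p_t))_t\big)$, and define $L^*$ in the same way from $p^*$. Ville's inequality gives $\mathbb P(L^*\ge x)\le e^{-x}$. All the $f_t$ are decreasing, so (a) yields

$$
\mathbb E(L-x)_+\le\mathbb E(L^*-x)_+\le e^{-x}.\tag{4}
$$

Finally, $\mathbb P(L\ge\log\lambda)\le\mathbb E(L-\log\lambda+1)_+\le e/\lambda$. ∎

**Proof of Proposition 3.1.** We use the Stein operator of the binomial distribution [12]. Let $I_t=\mathbb 1\{p_t\le\alpha\}$. By Theorem 3.1, $V-I_t$ is stochastically smaller given $I_t=1$ than given $I_t=0$. For increasing $g$, this gives

$$
(1-\alpha)\,\mathbb E[I_tg(V)]\le\alpha\,\mathbb E[(1-I_t)g(V+1)].
$$

Summing over $t$ gives $\mathbb E\,\mathcal Ag(V)\ge0$, where

$$
\mathcal Ag(j)=\alpha(n-j)g(j+1)-(1-\alpha)jg(j).
$$

Set $g(0)=0$, set $g(j+1)=G_j/\{\alpha(n-j)b_j\}$ for $0\le j<k$, and set $g(j)=g(k)$ for $j>k$. This function is increasing, because log-concavity of $(b_j)$ makes $G_j/b_j$ increasing.

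The identity $\alpha(n-j)b_j=(1-\alpha)(j+1)b_{j+1}$ gives $\mathcal Ag(j)=1$ for $j<k$. For $j\ge k$, it gives

$$
\mathcal Ag(j)=g(k)(n\alpha-j)\le-g(k)(k-n\alpha)=-G_{k-1}/F_k .
$$

Hence $\mathbb P(V<k)\ge(G_{k-1}/F_k)\,\mathbb P(V\ge k)$, which rearranges to the claim. ∎

### A.2 Results in Section 4

We use the convexity and data-processing properties of relative entropy [20], together with the variational inequality

$$
\mathbb E_QY\le\mathrm{KL}(Q\|P)+\log\mathbb E_Pe^Y.\tag{5}
$$

Put $\gamma=1+w^{-1}\sum_{i=1}^w1/i$. The first lemma is a variant of an inequality of Barber [2].

**Lemma A.1.** *Let $a_1,\dots,a_N$ sum to zero, and let $J$ be a uniformly random $h$-subset of $\{1,\dots,N\}$. For all real $\lambda$,*

$$
\mathbb E\exp\Big(\lambda\sum_{i\in J}a_i\Big)\le\exp\Big(\frac{\gamma\lambda^2}8\sum_ia_i^2\Big).
$$

*Proof.* Reveal $\mathbb 1\{i\in J\}$ for $i=1,\dots,N-1$. Given the past, the $i$-th increment of the Doob martingale of $\sum_{i\in J}a_i$ lies in an interval of length $|a_i-\bar a_{>i}|$. Here $\bar a_{>i}$ is the mean of $a_{i+1},\dots,a_N$. Hoeffding's lemma [18] bounds the left side by

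$$
\exp\Big(\frac{\lambda^2}8\sum_{i<N}(a_i-\bar a_{>i})^2\Big).
$$

We may order the $a_i$ as we like. Under a uniformly random ordering, the mean of $(a_i-\bar a_{>i})^2$ is

$$
\Big(1+\frac1{N-i}\Big)\frac{\sum_ja_j^2}{N-1}.
$$

These means sum to $\gamma\sum_ja_j^2$, so some ordering gives at most that value. ∎

Now let $\pi$ have any distribution, and put $K=\log T!-H(\pi)$. For $0\le a<b\le T$, define the nonnegative quantities

$$
\begin{aligned}
k(a,b)&=\log(b-a)!-H(\pi_{a+1},\dots,\pi_b\mid\pi_{\le a},A_b),\\
d(a,b)&=\log(b-a)-H(\pi_b\mid\pi_{\le a},A_b).
\end{aligned}
$$

The left side of (3) equals $\sum_td(t-N,t)$.

**Lemma A.2.** *We have*

$$
\sum_{t=a+1}^bd(a,t)\le k(a,b),\qquad\sum_{a=0}^{T-1}k\big(a,(a+N)\wedge T\big)\le NK .
$$

*Proof.* Apply the chain rule backwards from $b$:

$$
H(\pi_{a+1},\dots,\pi_b\mid\pi_{\le a},A_b)=\sum_{t=a+1}^bH(\pi_t\mid\pi_{\le a},A_b,\pi_{t+1},\dots,\pi_b).
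$$

The conditioning in the $t$-th term determines $A_t$, so that term is at most $H(\pi_t\mid\pi_{\le a},A_t)$. This proves the first claim.

For the second, take any $0=a_0<\dots<a_r=T$ and put $n_i=a_i-a_{i-1}$. Revealing the set and then the order in each block gives

$$
H(\pi)\le\sum_{i=1}^r\Big\{\log\binom{T-a_{i-1}}{n_i}+\log n_i!-k(a_{i-1},a_i)\Big\}=\log T!-\sum_{i=1}^rk(a_{i-1},a_i).
$$

Thus $\sum_ik(a_{i-1},a_i)\le K$. The intervals $(a,(a+N)\wedge T]$ with $a$ in one residue class modulo $N$ belong to such a partition. Summing over the $N$ classes finishes the proof. ∎

**Lemma A.3.** *For $N\le t\le T$ and $1\le h<N$,*

$$
d(t-N,t)\le2\,d(t-h,t)+\frac{\gamma N}{2h^2}\,k(t-N,t).
$$

*Proof.* Let $\mathcal G=(\pi_{\le t-N},A_t)$. It determines the $N$-element set $W=A_t\setminus A_{t-N}$. Let $J=A_t\setminus A_{t-h}$.

Condition on a value of $\mathcal G$, and define three distributions on $W$:

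$$
q(x)=\mathbb P(\pi_t=x\mid\mathcal G),\qquad r(x)=\frac{\mathbb P(x\in J\mid\mathcal G)}h,\qquad u(x)=\frac1N .
$$

Then $d(t-N,t)=\mathbb E\,\mathrm{KL}(q\|u)$. Put $v=\sum_x(r(x)-1/N)^2$. By Jensen's inequality,

$$
\begin{aligned}
\mathrm{KL}(q\|u)&=2\,\mathrm{KL}(q\|r)+\sum_{x:\,q(x)>0}q(x)\log\frac{Nr(x)^2}{q(x)}\\
&\le2\,\mathrm{KL}(q\|r)+\log(1+Nv)\\
&\le2\,\mathrm{KL}(q\|r)+Nv .
\end{aligned}\tag{6}
$$

*The first term.* The law $q$ is the average over $J$ of the conditional law of $\pi_t$. The law $r$ is the same average of the uniform law on $J$. Joint convexity of relative entropy gives

$$
\mathbb E\,\mathrm{KL}(q\|r)\le\log h-H(\pi_t\mid\mathcal G,J)\le d(t-h,t).\tag{7}
$$

The last step holds because $(\pi_{\le t-h},A_t)$ determines $(\mathcal G,J)$.

*The second term.* Let $\kappa$ be the relative entropy of the conditional law of $J$ with respect to the uniform law on $h$-subsets of $W$. The variable $Y=\sum_{x\in J}(r(x)-1/N)$ has conditional mean $hv$. By (5) and Lemma A.1,

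$$
\lambda hv\le\kappa+\gamma\lambda^2v/8\qquad\text{for all }\lambda .
$$

Taking $\lambda=4h/\gamma$ gives $v\le\gamma\kappa/(2h^2)$.

Given $\mathcal G$ and $J$, the window has at most $h!\,(N-h)!$ possible orders. Hence

$$
\mathbb E\kappa=\log\binom Nh-H(J\mid\mathcal G)\le k(t-N,t).
$$

Taking expectations in (6) and using (7) proves the lemma. ∎

**Proof of Theorem 4.2.** Write $D=\sum_td(t-N,t)$. Lemma A.2 gives $d(t-N,t)\le k(t-N,t)$ and hence $D\le NK$. This settles $N\le5$.

For $N\ge6$, put $h_0=\lfloor N/3\rfloor+1$ and $m=N-h_0+1$. Sum Lemma A.3 over $t$ and over $h_0\le h<N$. For $h=N$, add the trivial bound $d(t-N,t)\le2d(t-N,t)$. Grouping terms by $a=t-h$, Lemma A.2 gives

$$
\sum_t\sum_{h=h_0}^Nd(t-h,t)\le NK,\qquad\sum_tk(t-N,t)\le NK .
$$

Therefore $D\le C_NK$, where

$$
C_N=\frac1m\Big(2N+\frac{\gamma N^2}2\sum_{h=h_0}^{N-1}\frac1{h^2}\Big).\tag{8}
$$

We have $2N/3\le m\le N$ and $h_0-\frac12\ge(N-\frac12)/3$. Since $h^{-2}\le(h-\frac12)^{-1}-(h+\frac12)^{-1}$,

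$$
\sum_{h=h_0}^{N-1}\frac1{h^2}\le\frac{m-1}{(h_0-\frac12)(N-\frac12)}\le\frac{3(m-1)}{(N-\frac12)^2}.
$$

It follows that

$$
C_N\le3+\frac{3\gamma}2\cdot\frac{N(N-1)}{(N-\frac12)^2}\le3+\frac{3\gamma}2 .
$$

The quantity $\gamma$ decreases in $w$ and is below $4/3$ at $w=9$. So $C_N\le5$ for $N\ge10$. For $N=6,7,8,9$, formula (8) gives values below $4.41$, $4.47$, $4.59$ and $4.51$, respectively. ∎

**Proof of Theorem 4.1.** By exchangeability, we may replace the data by $(Z_{\pi_1},\dots,Z_{\pi_T})$, where $\pi$ is an independent uniform permutation. Condition on the original vector $Z$.

Then $\mathcal G_t=(\pi_{\le t-N},A_t)$ determines $f_t$, the set $W_t=A_t\setminus A_{t-N}$, and the score of every label in $W_t$. Let $p_t(x,u)$ be the value of (2) when $\pi_t=x$ and $U_t=u$. Define

$$
\phi_t(x)=\int_0^1f_t(p_t(x,u))^{1/5}\,du .
$$

If $x$ is uniform on $W_t$ and $u$ is uniform on $[0,1]$, then $p_t(x,u)$ is uniform. Jensen's inequality therefore gives

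$$
\frac1N\sum_{x\in W_t}\phi_t(x)^5\le1 .\tag{9}
$$

After integrating out the $U_t$, it remains to show that $M=\mathbb E\prod_t\phi_t(\pi_t)\le1$. We may assume $M>0$. Let $Q$ be the law of $\pi$ with density $M^{-1}\prod_t\phi_t(\pi_t)$ with respect to the uniform law, and compute $K$ and $d$ under $Q$.

Applying (5) conditionally on $\mathcal G_t$, together with (9), gives

$$
5\,\mathbb E_Q\log\phi_t(\pi_t)\le d(t-N,t).
$$

By Theorem 4.2,

$$
\log M=\sum_t\mathbb E_Q\log\phi_t(\pi_t)-K\le\frac15\sum_td(t-N,t)-K\le0 .\qquad∎
$$

**Proof of Corollary 4.1.** Let every $f_t$ equal $\beta/\alpha$ on $[0,\alpha]$ and $(1-\beta)/(1-\alpha)$ elsewhere. On the tail event in question, $\prod_tf_t(p_t)\ge e^{n\,\mathrm{kl}(\beta\|\alpha)}$. Apply Theorem 4.1 and Markov's inequality. The last claim follows from $\mathrm{kl}(\beta\|\alpha)\ge2(\beta-\alpha)^2$. ∎

**Proof of Corollary 4.2.** Given the data, $p_t$ is uniform on an interval of length at least $1/N$. So under $Q$ it has a density $f_t\le N$.

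Apply (5) to $\frac15\sum_t\log f_t(p_t)$, with the $U_t$ adjoined to both laws. By Theorem 4.1,

$$
\sum_t\int_0^1f_t\log f_t\le5\,\mathrm{KL}(Q\|P).
$$

By data processing and convexity, the left side is at least $n\,\mathrm{kl}(\bar\alpha\|\alpha)$.

For the Markov chain, all the $p_t$ have the same law. Take $P$ to be the product of the marginals, so that $\mathrm{KL}(Q\|P)=(T-1)I(Z_1;Z_2)$. Let $T\to\infty$ with $w$ fixed. ∎

## Appendix B Counter-examples

Suppose Theorem 4.1 holds for a given $w$ with an exponent $C$ in place of 5. In both examples the data are i.i.d. and continuous.

### B.1 A score that changes with time

Take $w=1$, $\alpha=1/2$ and $S_{t,j}=(-1)^tZ_j$. Every prediction set misses exactly when the data rise and fall alternately in a prescribed pattern. By André's theorem [25], this has probability asymptotic to $2(2/\pi)^{T+1}$. That exceeds the binomial value $2^{-n}$ by an exponential factor, so Corollary 3.1(b) does not extend to general scores.

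Choosing $f_t=2\cdot\mathbb 1_{[0,1/2]}$ and letting $T\to\infty$ gives

$$
C\ge\frac{\log2}{\log(\pi/2)}>1.53 .
$$

### B.2 Long windows

Take a fixed score, so that $R_t-1=\sum_{j\in B_t\setminus\{t\}}\mathbb 1\{X_j>X_t\}$. Let $h=t-s\in\{1,\dots,w\}$. In $\mathrm{Cov}(R_s,R_t)$, two kinds of pairs of summands contribute:

- $w-h$ pairs share a reference point, and each contributes $1/12$.
- $w$ pairs share the position $s$, and each contributes $-1/12$.

Hence $\mathrm{Cov}(p_s,p_t)=-h/(12N^2)$. The covariance vanishes for $h>w$.

Take $f_t(u)=1+\varepsilon c_t(u-\frac12)$ with $c_t=\cos(\pi t/N)$. Expanding the assumed inequality to second order in $\varepsilon$ gives

$$
\mathrm{Var}\Big(\sum_tc_tp_t\Big)\le\frac C{12}\sum_tc_t^2 .
$$

Letting $T\to\infty$, we obtain

$$
C\ge1-\frac2{N^2}\sum_{h=1}^{N-1}h\cos\frac{\pi h}N=1-\frac1N+\frac1{N^2\sin^2(\pi/2N)}\ge1+\frac4{\pi^2}-\frac1N .
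$$
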